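\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheoremstyle{upright}{\bigskipamount}{\medskipamount}{\normalfont}{}{\bfseries}{:}{.5em}{}
\theoremstyle{upright}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\pstep}{\noindent{\bf Proof. Step 1:}\ }
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}\ }
\newcommand{\done}{\ \rule{5pt}{5pt}\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Hypercomplex structures on a complex torus\\[2mm]
are translation invariant}
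\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small \hspace{0.10\linewidth}
\begin{minipage}[t]{0.85\linewidth}
{\bf Abstract.}
A hypercomplex structure is a triple $I,J,K$ of complex structures
which multiply like the imaginary quaternions. On a compact manifold,
it is called {\bf exotic} if $I$ admits a K\"ahler metric, but the
triple admits no hyperk\"ahler metric. Pipitone Federico and Verbitsky
proved that a complex torus has no exotic hypercomplex structures,
using twistor spaces and a classification of complete flat affine tori.
We give a short proof based on Stokes' formula and linear algebra. It
shows directly that $J$ and $K$ have constant coefficients in the flat
coordinates of $I$.
\end{minipage}
}

\tableofcontents

\section{Introduction}

All manifolds in this paper are connected, and all tensors are smooth.
By a complex structure we mean an integrable almost complex structure.

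A {\bf hypercomplex structure} on a manifold $M$ consists of complex
structures $I,J,K$ with $IJ=-JI=K$. By a theorem of Obata (\cite{Ob}),
there is exactly one torsion-free connection for which $I$, $J$ and $K$
are parallel, the {\bf Obata connection}. The structure is
{\bf hyperk\"ahler} if some Riemannian metric is invariant under
$I,J,K$ and parallel for this connection.

Suppose that $M$ is compact and that $(M,I)$ has a K\"ahler metric. No
relation between this metric and $J$ is assumed. If $(I,J,K)$ is not
hyperk\"ahler, it is called {\bf exotic}. This notion is due to
Verbitsky (\cite{V}), who proved that $(M,I)$ is always holomorphically
symplectic and conjectured that the exotic case never occurs. In real
dimension 4, the conjecture follows from Boyer's classification
(\cite{Bo}).

A {\bf complex torus} is a quotient $\C^m/\Lambda$ by a lattice
$\Lambda$ of rank $2m$. For complex tori, the conjecture was proved by
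Pipitone Federico and Verbitsky in \cite{PV}. Their argument has two
stages. First, the Obata connection is shown to be flat and complete.
This uses the twistor space, Catanese's theorem on deformations of tori
(\cite{C}), and the reconstruction of a hypercomplex structure from its
twistor data (\cite{HKLR}). Second, complete flat affine tori are
classified by means of the Fried--Goldman--Hirsch theorem (\cite{FGH})
and the Maltsev completion, and non-trivial holonomy is ruled out.

We prove their theorem, in the following form, without any of these
tools.

\begin{theorem}\label{main}
Let $(M,I,J,K)$ be a hypercomplex manifold such that
$(M,I)=\C^m/\Lambda$ is a complex torus. Then $J$ and $K$ are
translation invariant. The Obata connection is the standard flat
connection of the torus, and it preserves a flat hyperk\"ahler metric.
In particular, $(I,J,K)$ is not exotic.
\end{theorem}

\pf See Subsection \ref{torus-sub}. \done

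The idea is to show that the 1-forms $dz_a\circ J$ are closed. The
differential of such a form is invariant under $I$ and $J$. This forces
its real and imaginary parts to have as many positive eigenvalues as
negative ones. The highest non-zero power of either part, multiplied by
a power of the K\"ahler form, would then be an exact form of top degree
which does not change sign. This is impossible.

The proof consists of Lemma \ref{invariant}, Lemma \ref{vanishing} and
Subsection \ref{torus-sub}. Obata's theorem is needed only to identify
the connection at the very end. The two lemmas are not specific to
tori, and in Subsection \ref{parallel-sub} we apply them to holomorphic
1-forms on any compact hypercomplex manifold with $(M,I)$ K\"ahler.

The ingredients have precedents. Lemma \ref{invariant} is a form of the
standard anticommutation relations between the twisted differentials of
a hypercomplex manifold. In real dimension 4, Lemma \ref{vanishing} is
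the classical vanishing of exact anti-self-dual forms, which is applied
to K3 surfaces in \cite[Subsection 2.3]{PV}. In higher dimension,
Brienza, Fino, Grantcharov and Verbitsky
(\cite[Section 4]{BFGV}) use the exactness and quaternionic invariance
of the Obata Ricci form to study its kernel. Lemma \ref{vanishing}
exploits the same two properties in the presence of a K\"ahler form. A
related vanishing statement, for exact $(1,1)$-forms of constant rank,
is obtained by Derdzinski (\cite{D}) from the
$\partial\bar\partial$-lemma.

\section{Invariant 2-forms on hypercomplex manifolds}

\subsection{Invariant 2-forms obtained from closed $(1,0)$-forms}

Differential forms are complex-valued unless they are said to be real.
When no complex structure is specified, the Hodge type is taken with
respect to $I$. Thus a 1-form $\theta$ has type $(1,0)$ if
$\theta\circ I=\ii\theta$.

\begin{definition}
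Let $L$ be a complex structure. A 2-form $\eta$ is
{\bf $L$-invariant} if $\eta(Lv,Lw)=\eta(v,w)$ for all tangent vectors
$v,w$. Equivalently, $\eta$ has type $(1,1)$ with respect to $L$.
\end{definition}

\begin{lemma}\label{invariant}
Let $\theta$ be a closed $(1,0)$-form on a hypercomplex manifold
$(M,I,J,K)$. Then $\eta:=d(\theta\circ J)$ is invariant under $I$, $J$
and $K$.
\end{lemma}

\pf
Locally, $\theta=df$. For any complex structure $L$, with Dolbeault
operators $\partial_L,\bar\partial_L$, we have
\[
d(\theta\circ L)=\ii d(\partial_L f-\bar\partial_L f)
=-2\ii\partial_L\bar\partial_L f,
\]
so $d(\theta\circ L)$ is $L$-invariant. Taking $L=J$, we see that
$\eta$ is $J$-invariant. Since
$\theta\circ K=\theta\circ I\circ J=\ii\theta\circ J$, taking $L=K$
shows that $\eta$ is $K$-invariant. Hence it is also invariant under
$I=JK$.
\done

\subsection{Vanishing of exact invariant 2-forms}

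\begin{lemma}\label{vanishing}
Let $(M,I,J,K)$ be a compact hypercomplex manifold, and let $\omega$ be
a K\"ahler form on $(M,I)$. Then every exact 2-form $\eta$ which is
invariant under $I$ and $J$ is zero.
\end{lemma}

\pstep
The real and imaginary parts of $\eta$ satisfy the same assumptions, so
we may assume that $\eta$ is real. Put $m=\dim_\C M$. Since $\eta$ has
type $(1,1)$, at each point $x\in M$ there is a basis $e_1,\dots,e_m$
of $(1,0)$-covectors such that
\[
\omega=\ii\sum_j e_j\wedge\bar e_j,\qquad
\eta=\ii\sum_j\lambda_j\,e_j\wedge\bar e_j,\qquad \lambda_j\in\R.
\]
The quadratic form $h(v):=\eta(v,Iv)=2\sum_j\lambda_j|e_j(v)|^2$ on
$T_xM$ satisfies
\[
h(Jv)=\eta(Jv,IJv)=-\eta(Jv,JIv)=-h(v).
\]
Therefore $h$ and $-h$ have the same signature. In other words, the
number of positive $\lambda_j$ equals the number of negative
$\lambda_j$. Denote this number by $p(x)$.

\step{2}
Suppose that $\eta\neq0$, and let $k\geq1$ be the largest value taken
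by $p$ on $M$. At each point,
\begin{equation}\label{power}
\binom{m}{2k}\,\eta^{2k}\wedge\omega^{m-2k}
=\Big(\sum_{j_1<\dots<j_{2k}}\lambda_{j_1}\cdots\lambda_{j_{2k}}\Big)\,
\omega^m.
\end{equation}
If $p(x)<k$, all terms of the sum vanish at $x$. If $p(x)=k$, exactly
one term is non-zero, and it is a product of $k$ positive and $k$
negative numbers. Thus the smooth form
$(-1)^k\eta^{2k}\wedge\omega^{m-2k}$ is non-negative everywhere and
positive somewhere, so its integral is positive. However, this form is
exact, because $\eta$ is exact and $\omega$ is closed. This contradicts
Stokes' formula.
\done

\begin{remark}
The usual argument with $\eta^2\wedge\omega^{m-2}$ is not available
here. The form $\omega$ is unrelated to $J$, so the eigenvalues need
not add up to zero. Only their signs are balanced, and this is why we
use the highest non-zero power of $\eta$. We do not need the rank of
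$\eta$ to be constant, or the basis $e_j$ to depend continuously on
$x$.
\end{remark}

\section{Hypercomplex structures on tori}

\subsection{Proof of the main theorem}\label{torus-sub}

\noindent{\bf Proof of Theorem \ref{main}. Step 1:}\
Let $z_1,\dots,z_m$ be the coordinates on $\C^m$. The forms $dz_a$
descend to closed $(1,0)$-forms on $M$, and
$\ii\sum_a dz_a\wedge d\bar z_a$ is a K\"ahler form. The exact form
$d(dz_a\circ J)$ is invariant under $I$ and $J$ by
Lemma \ref{invariant}, hence it vanishes by Lemma \ref{vanishing}.

Since $J$ anticommutes with $I$, the form $dz_a\circ J$ has type
$(0,1)$:
\[
dz_a\circ J=\sum_b c_{ab}\,d\bar z_b,\qquad c_{ab}\in C^\infty(M,\C).
\]
The $(1,1)$-part of the equation $d(dz_a\circ J)=0$ gives
$\partial c_{ab}=0$. The functions $\bar c_{ab}$ are therefore
holomorphic on the compact manifold $M$, so they are constant. These
functions determine the real operator $J$. Hence $J$ and $K=IJ$ are
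translation invariant.

\step{2}
Let $g_0$ be the Euclidean metric, and put
\[
g(v,w):=g_0(v,w)+g_0(Iv,Iw)+g_0(Jv,Jw)+g_0(Kv,Kw).
\]
This metric is invariant under $I,J,K$ and has constant coefficients.
The standard flat connection on $\C^m/\Lambda$ is torsion-free and
preserves all tensors with constant coefficients, in particular
$I,J,K$ and $g$. It is therefore the Obata connection, and $g$ is a
flat hyperk\"ahler metric.
\done

\subsection{Holomorphic 1-forms and the Obata connection}
\label{parallel-sub}

This subsection is not needed for Theorem \ref{main}. It shows, in
particular, that exotic structures are still excluded if the K\"ahler
manifold $(M,I)$ is only assumed to be diffeomorphic to a torus. We use
one standard fact from Hodge theory: on a compact K\"ahler manifold,
the holomorphic 1-forms are closed and form a space of complex
dimension $b_1/2$.

\begin{theorem}\label{parallel}
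Let $(M,I,J,K)$ be a compact hypercomplex manifold with Obata
connection $\nabla$, and suppose that $(M,I)$ admits a K\"ahler metric.
Then every holomorphic 1-form on $(M,I)$ is $\nabla$-parallel. If
$b_1(M)=\dim_\R M$, then $\nabla$ has trivial holonomy and $(I,J,K)$ is
hyperk\"ahler.
\end{theorem}

\pstep
Let $\theta$ be a holomorphic 1-form. It is closed, and by Lemmas
\ref{invariant} and \ref{vanishing} so is $\theta\circ J$. Hence
$\theta\circ L$ is closed for $L=\Id,I,J,K$. Put
$B(v,w):=(\nabla_v\theta)(w)$. Since $\nabla$ is torsion-free and
preserves $L$, the bilinear form $B(v,Lw)$ is symmetric for each of
these $L$. This gives $B(v,Lw)=B(w,Lv)=B(Lv,w)$, and therefore
\[
B(v,Kw)=B(Iv,Jw)=B(JIv,w)=-B(Kv,w)=-B(v,Kw).
\]
Thus $B=0$.

\step{2}
If $b_1(M)=\dim_\R M=2m$, there are $m$ linearly independent
holomorphic 1-forms. Being parallel, they are independent at every
point. Together with their conjugates, they form a parallel frame of
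$T^*M\otimes\C$, so the holonomy is trivial. Parallel transport now
extends any $I,J,K$-invariant scalar product on one tangent space to a
hyperk\"ahler metric.
\done

\begin{remark}
The computation with $B$ is the one behind the uniqueness of the Obata
connection, and it is also the last step of \cite{PV}. Parallel 1-forms
were used by Abasheva and Verbitsky (\cite[Subsection 3.1]{AV}) to
define a hypercomplex Albanese map. Theorem \ref{parallel} says that,
when $(M,I)$ is K\"ahler, they include all holomorphic 1-forms.
\end{remark}

\end{document}
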